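\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}

\title{Quartic Gauge Boson Couplings beyond the real approximation:\\
an exact three-body formula and a sharp limit on cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effect of quartic anomalous gauge couplings (QAGC) on
$e^+e^-\to4$~fermions$+\gamma$ is known to be poorly described by real
$WW\gamma$ production. For the CC11 final states, the complete tree-level
shift of the cross section is reduced exactly to a three-body formula, valid
for any photonic QAGC, width and photon energy. It yields a corrected real
approximation whose error is $O(\Gamma/M)$ uniformly in the photon energy.
The correction is governed by a complex overlap factor, whose modulus no
invariant-mass cut can bring below
$\Gamma/(\bar\omega+\sqrt{\bar\omega^2+\Gamma^2})$, where $\bar\omega$ is the
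photon energy in the $W$ frame. The bound is sharp and exceeds one half of the
uncut value. A signed quadratic weight in the decay angle removes the
correction identically.
\end{abstract}

\section{Introduction}

The self interactions of four gauge bosons test both the gauge structure of
the Standard Model (SM) and the dynamics that breaks it. At an $e^+e^-$
collider, the vertices containing a photon~\cite{bb,bela,swer} are reached
through $W^+W^-\gamma$ and $Z\gamma\gamma$ production. The first searches
treated the massive bosons as real particles. Piccinini and Osmo~\cite{po},
reporting on ref.~\cite{mmnop}, compared this approximation with complete
matrix elements at LEP energies. They found per cent agreement for
$Z\gamma\gamma$, but ten per cent differences for $WW\gamma$, even with both
fermion pairs restricted to masses between 75 and 85~GeV.

Complete calculations are available as Monte Carlo
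programs~\cite{mmnop,ddrw}, and off-shell $WW\gamma$ production at the LHC has
reached NNLO in QCD~\cite{ggk}; see ref.~\cite{ditt} for a review. These
predictions are numerical, and are obtained for one event selection at a time.
On the analytical side, the interference between radiation in production and
in decay has been studied for soft photons in the SM~\cite{dkos,cks}. The pole
approximation separates the two stages and drops their interference for hard
photons~\cite{bbc}. The decay angles have been integrated analytically for
four-fermion production without a visible photon~\cite{gentle}. To our
knowledge, it has not been determined what the real approximation omits for
general QAGC, nor whether a better selection could repair it.

The present paper answers both questions. The exact formula is
eq.~(\ref{main}), the corrected real approximation is eq.~(\ref{improved}),
the limit on cuts is eq.~(\ref{bound}), and the weight that restores the real
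approximation is eq.~(\ref{weight}).

\section{Theoretical approach}

Any operator that generates a $WW\gamma\gamma$ or $WWZ\gamma$ vertex, and no
trilinear one, is allowed in what follows. Two examples, in the normalization
of ref.~\cite{ddrw}, are
\begin{equation}
{\cal L}_c=-\frac{e^2}{16}\frac{a_c}{\Lambda^2}
F^{\mu\alpha}F_{\mu\beta}\,\vec W^\beta\!\cdot\vec W_\alpha ,\qquad
{\cal L}_n=-\frac{e^2}{16}\frac{a_n}{\Lambda^2}\,
\epsilon_{ijk}F^{\mu\nu}W^i_{\mu\alpha}W^j_\nu W^{k\alpha},
\label{lag}
\end{equation}
where $\vec W$ is the custodial triplet, with $W^3=Z/c_w$.

The fermions are massless. The two final pairs belong to different doublets,
neither of which is that of the electron. This is the CC11 class, and it
includes the channel $u\bar d\mu^-\bar\nu_\mu\gamma$ of ref.~\cite{po}. The
pairs have momenta $k_\pm$, and the photon has momentum $k$, helicity
$\lambda$ and conjugate polarization vector $\epsilon$. Let
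\begin{equation}
\begin{gathered}
s_\pm=k_\pm^2,\qquad \kappa_\pm=2k\cdot k_\pm,\qquad \mu^2=M^2-iM\Gamma,\\
D_\pm=s_\pm-\mu^2,\qquad D'_\pm=D_\pm+\kappa_\pm .
\end{gathered}
\end{equation}
The unitary gauge is used, with $\mu^2$ everywhere in the $W$ propagator.

There are only three fermion currents, so the anomalous vertex must join all
of them to the external photon. With the charged currents denoted by $J_\pm$,
\begin{equation}
{\cal M}_{\rm an}=\frac{A_{\rm an}^{\alpha\beta}J_{+\alpha}J_{-\beta}}{D_+D_-},
\label{an}
\end{equation}
where $A_{\rm an}$ does not depend on the decay angles. The quantity of
interest is the shift $\delta\sigma=\sigma-\sigma_{\rm SM}$, that is, the
integral of
$|{\cal M}_{\rm an}|^2+2\,{\rm Re}\,{\cal M}_{\rm an}^*{\cal M}_{\rm SM}$. It
contains all the dependence on the QAGC.

\paragraph{Projection of a fermion line.}
Consider one pair and drop the label $\pm$. The fermion has momentum $p_1$ and
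charge $Q_1$, and the antifermion has momentum $p_2$ and charge $-Q_2$. Put
\[
P=p_1+p_2,\quad m^2=P^2,\quad P'=P+k,\quad Q=Q_1-Q_2,\quad Y=Q_1+Q_2 .
\]
In the rest frame of $P$, the photon has energy $\omega=\kappa/2m$ and moves
along $z$. The fermion moves along $\vec n=(\theta,\phi)$. Write
$S=\sin\frac\theta2$, $C=\cos\frac\theta2$ and $x=S^2=p_1\cdot k/P\cdot k$.

For a vector $a$, let $a_{ij}$ be the entries of
$\hat a=a^0+\vec a\cdot\vec\sigma$. The two-component spinors
$\xi_-^\dagger=(-Se^{i\phi},C)$ and $\xi_+=(C,Se^{i\phi})^T$ give
\begin{equation}
\begin{gathered}
J(a)\equiv\bar u\,\slashed aP_Lv=m\,\xi_-^\dagger\hat a\,\xi_+
=m\left[a_{21}f_{-1}+(a_{22}-a_{11})f_0-a_{12}f_{1}\right],\\
f_{-1}=C^2,\qquad f_0=SCe^{i\phi},\qquad f_1=S^2e^{2i\phi}.
\end{gathered}
\label{current}
\end{equation}
The index of $f_\nu$ is the spin component along $z$. Under the angular
average $\langle\cdot\rangle$, the $f_\nu$ are orthogonal, with squared norms
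$\frac13,\frac16,\frac13$. In particular
$\langle J(a)^*J(b)\rangle=\frac23m^2\,\vec a^{\,*}\!\cdot\vec b$.

Let $\Pi$ be the orthogonal projection on the span of the $f_\nu$. By
eq.~(\ref{an}), ${\cal M}_{\rm an}$ lies in this span for each pair. Hence
${\cal M}_{\rm SM}$ can be replaced by $\Pi_+\Pi_-{\cal M}_{\rm SM}$ in
$\delta\sigma$, without approximation. No boson momentum in a CC11 diagram
depends on the decay angles, so the two projections act separately on the two
final lines.

\paragraph{Radiation from a decaying $W$.}
Let a current $a$ create a $W$ of momentum $P'$. The photon is then emitted
either by the fermions or by the $W$. Up to common couplings, the two
amplitudes are $R_f(a)$ and $V(a)-Q(P'\cdot a)J(\epsilon)$, where
\begin{align}
R_f(a)&=\bar u\left[Q_1\frac{\slashed\epsilon(\slashed p_1+\slashed k)\slashed a}{2p_1\cdot k}
-Q_2\frac{\slashed a(\slashed p_2+\slashed k)\slashed\epsilon}{2p_2\cdot k}\right]P_Lv,
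\nonumber\\
V(a)&=2Q\left[(P\cdot\epsilon)J(a)+(k\cdot a)J(\epsilon)-(\epsilon\cdot a)J(k)\right].
\end{align}
They obey $R_f(P')=QJ(\epsilon)$ and $V(P')=Q\kappa J(\epsilon)$.

The numerator of the first propagator turns $a$ into
$\tilde a=a-P'(P'\cdot a)/\mu^2$, with $P'\cdot\tilde a=-(P'\cdot a)D'/\mu^2$.
The terms in $1/\mu^2$ therefore carry the factor $-1-\kappa/D+D'/D=0$.
Partial fractions, as in ref.~\cite{bbc}, now give
\begin{equation}
\frac{R_f(\tilde a)}{D'}+\frac{V(\tilde a)-Q(P'\cdot\tilde a)J(\epsilon)}{DD'}
=\frac{V(a)}{\kappa D}+\frac{R(a)}{D'},\qquad R=R_f-\frac V\kappa .
\label{split}
\end{equation}
The first term belongs to the production stage and the second to the decay
stage.

$R$ is invariant under $\epsilon\to\epsilon+k$ and vanishes for $a=P'$. One
may thus take $\epsilon=(0,1,-i\lambda,0)/\sqrt2$ in the pair frame, and
replace $a$ by
\[
a_T=a-P'\,\frac{k\cdot a}{k\cdot P},
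\]
whose matrix has $a_{22}=0$. Define $q(x)=Q_1(1-x)+Q_2x$. Inserting the
spinors, one finds
\begin{align*}
\lambda=-1:\quad
R_f&=-\frac{q\,e^{i\phi}}{\sqrt2\,\omega SC}J(a_T)-\sqrt2\,Q_1a_{21}e^{i\phi}\frac CS,
&\frac V\kappa&=-\sqrt2\,Qa_{21}f_0,\\
\lambda=+1:\quad
R_f&=-\frac{q\,e^{-i\phi}}{\sqrt2\,\omega SC}J(a_T)+\sqrt2\,Q_2a_{12}e^{i\phi}\frac SC,
&\frac V\kappa&=-\sqrt2\,Qa_{12}f_0 .
\end{align*}
Since $Q_1=q+QS^2$ and $Q_2=q-QC^2$, the differences factorize:
\begin{equation}
R=-\frac{q(x)\,e^{-i\lambda\phi}}{\sqrt2\,\omega SC}\left[J(a_T)+2\omega g_\lambda\right],
\qquad g_{-1}=a_{21}f_{-1},\quad g_{1}=-a_{12}f_{1}.
\label{R}
\end{equation}
The factor $q(x)$ contains the familiar radiation zero~\cite{zero}. The
collinear singularities of $R$ are integrable, so the shift needs no
photon--fermion isolation.

For each helicity, only two terms of $\Pi R$ survive the $\phi$ integration.
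With $\varrho=1+2\omega/m$,
\begin{align}
\lambda=-1:\quad\Pi R&=\frac{m}{\sqrt2\,\omega}
\left[-6\varrho\,a_{21}\langle qC^2\rangle f_0+3a_{11}\langle qS^2\rangle f_1\right],\nonumber\\
\lambda=+1:\quad\Pi R&=\frac{m}{\sqrt2\,\omega}
\left[6\varrho\,a_{12}\langle qS^2\rangle f_0+3a_{11}\langle qC^2\rangle f_{-1}\right].
\label{moments}
\end{align}
The moments are $\langle qC^2\rangle=(3Y+Q)/12$ and
$\langle qS^2\rangle=(3Y-Q)/12$. To return to covariant form, use
\[
J(k)=-2\omega mf_0,\qquad J(\epsilon)=\sqrt2\,\lambda mf_{-\lambda},\qquad
P\cdot a_T=\tfrac12ma_{11},
\]
and note that $-\sqrt2\,\epsilon\cdot a_T$ equals $a_{21}$ for $\lambda=-1$
and $a_{12}$ for $\lambda=1$. Then $\Pi R(a)=J(K(a))$, with
\begin{equation}
K(a)=-\frac{m^2+\kappa}{\kappa^2}\,(Q-3\lambda Y)\,(\epsilon\cdot a_T)\,k
+\frac{Q+3\lambda Y}{2\kappa}\,(P\cdot a_T)\,\epsilon
\label{K}
\end{equation}
in the gauge $\epsilon\cdot P=0$.

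\paragraph{Singly resonant diagrams.}
In the remaining diagrams, one final line also absorbs the $s$-channel
$\gamma$ or $Z$. That line has at most three vertices, and hence at most two
propagator denominators $\ell_i=\alpha_i+\vec\beta_i\cdot\vec n$. Each is the
invariant mass squared of a set of final particles. The projection is
therefore a sum of averages of polynomials in $\vec n$ divided by $\ell_1$ or
by $\ell_1\ell_2$. These can all be done by the standard tensor reduction, as
follows.

Write $\vec n=\vec n_\parallel+n_\perp\vec u$, with $\vec u$ a unit normal to
both $\vec\beta_i$. Odd powers of $n_\perp$ average to zero, and
$n_\perp^2=1-\vec n_\parallel^{\,2}$. Since $\vec n_\parallel$ is affine in
$\ell_1$ and $\ell_2$, the numerator becomes a polynomial in these two
variables. After division, the terms with one denominator are integrated with
the polar axis along its $\vec\beta$. The outcome is a rational combination of
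$1$ and
\begin{equation}
\left\langle\frac1{\ell}\right\rangle=\frac1{2|\vec\beta|}\ln\frac{\alpha+|\vec\beta|}{\alpha-|\vec\beta|},
\qquad
\left\langle\frac1{\ell_1\ell_2}\right\rangle=\frac1{2\sqrt d}\ln\frac{y+\sqrt d}{y-\sqrt d},
\label{masters}
\end{equation}
where $y=\alpha_1\alpha_2-\vec\beta_1\cdot\vec\beta_2$ and
$d=y^2-(\alpha_1^2-\vec\beta_1^{\,2})(\alpha_2^2-\vec\beta_2^{\,2})$. The
second formula follows from
$\langle\ell^{-2}\rangle=1/(\alpha^2-\vec\beta^{\,2})$ and one Feynman
parameter.

Parallel $\vec\beta_i$ are covered by continuity. A denominator $2p_i\cdot k$
has $\alpha=|\vec\beta|$ and is reached by letting $\alpha$ decrease to
$|\vec\beta|$. This limit commutes with the average by dominated convergence,
because the numerator vanishes at the collinear point.

Let $N$ be the projected sum of these diagrams, with $J_\pm$ stripped off.
Each of them has a single $W$ line, so eq.~(\ref{split}) gives
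\begin{equation}
N=\sum_\pm\left(\frac{N_\pm}{D_\pm}+\frac{N'_\pm}{D'_\pm}\right),
\label{N}
\end{equation}
with no resonant $W$ denominator in $N_\pm$ or $N'_\pm$.

\paragraph{The three-body formula.}
Two more ingredients are needed.
\begin{itemize}
\item $A_0$ is the SM amplitude for $e^+e^-\to W^+W^-\gamma$ at virtualities
$s_\pm$, with emission from a $W$ leg given by $V/\kappa$. For $s_\pm=M^2$ and
$\Gamma=0$ it is the amplitude of the real approximation, by
eq.~(\ref{split}).
\item $X_+$ is the SM tensor for $e^+e^-\to W^+(k_++k)\,W^-(k_-)$, with the
linear map~(\ref{K}) applied to its $W^+$ index. $X_-$ is defined likewise.
\end{itemize}
The phase space factorizes as
$d\Phi_5=(ds_+/2\pi)(ds_-/2\pi)\,d\Phi_3\,d\Phi_2\,d\Phi_2$. Each pair then
supplies a polarization sum and the factor
\[
\rho(m^2)=\frac1{2\pi}\,\frac1{8\pi}\,\frac{N_cg^2}{2}\,\frac{2m^2}{3|D|^2}
=\frac{\Gamma_f}{\pi M}\frac{m^2}{|D|^2},
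\]
where $\Gamma_f=N_cg^2M/48\pi$ is the partial width. The result is
\begin{multline}
d\,\delta\sigma=ds_+ds_-\,\rho_+(s_+)\rho_-(s_-)\,\frac{d\Phi_3}{2s}\,
\overline{\sum}\,\bigg\{|A_{\rm an}|^2\\
+2\,{\rm Re}\,A_{\rm an}^*\left[A_0+\frac{D_+}{D'_+}X_++\frac{D_-}{D'_-}X_-+D_+D_-N\right]\bigg\}.
\label{main}
\end{multline}
The sum runs over the photon helicity and the three polarizations orthogonal
to each $k_\pm$, and it averages over the beam helicities.
Equation~(\ref{main}) contains every tree diagram and involves no expansion.
Any cut on $k$ and $k_\pm$ can be imposed on it.

\section{Discussion}

The kernel can be checked against the literature. The projection of $R_f$ is
one of the two unitarity cuts of the fermion loop in the $WW\gamma$ vertex,
which were computed for another purpose by Beuthe et al.~\cite{beuthe}. For
$k\cdot a=0$, eq.~(\ref{K}) gives for the part of $\Pi R_f$ proportional to $Q$
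\[
Q\left[-\Big(\frac{m^2}{\kappa^2}+\frac3\kappa\Big)(\epsilon\cdot a)J(k)
+\frac{P\cdot a}{2\kappa}J(\epsilon)\right].
\]
This is $-3Q/(2m^2\kappa)$ times the contraction of the tensor $\tilde V_f$ in
their eqs.~(19) and~(20). The part proportional to $Y$ is the counterpart of
their axial term. The cut itself is thus not new. What is new is its role in
eq.~(\ref{main}), and the consequences drawn below.

\paragraph{Neutral sector.}
The projection applies equally to $f\bar f\gamma\gamma$ with $f\ne e,\nu_e$.
Emission of one photon from the final line is given by eq.~(\ref{K}) with
$Q=0$ and $Y=2Q_f$. For a right-handed line, parity replaces $\lambda$ by
$-\lambda$. In the $Z$-exchange term, the sum over chiralities and five quark
flavours therefore amounts to
\begin{equation}
3Y_{\rm eff}=6\,\frac{\sum_fQ_f(g_L^2-g_R^2)}{\sum_f(g_L^2+g_R^2)}
=6\,\frac{\frac1{12}-\frac59s_w^2}{\frac54-\frac73s_w^2+\frac{22}9s_w^4}\simeq-0.32
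\end{equation}
for $s_w^2=0.23$. For neutrinos the kernel is zero. For a $W$, the factors
$|Q\pm3Y|$ are $0$ and $2$ in hadronic decays, and $2$ and $4$ in leptonic
ones. The decay-stage kernel is thus about an order of magnitude smaller in
the neutral sector, in line with the contrast found in ref.~\cite{po}.

\paragraph{The corrected real approximation.}
Put $t_\pm=(s_\pm-M^2)/M\Gamma$, and let $w(t_+,t_-)\ge0$ be a bounded
selection supported in $|t_\pm|\le T$. Fix $k$ and the direction of $k_+$ in
the frame of $k_++k_-$. Keep the photon away from the beams and the $W$ pair
away from threshold, and let $\Gamma/M\to0$ at fixed $T$.

In units of $M$, the amplitude $A_{\rm an}$ is $O(E_\gamma)$, since it contains
the photon field strength. The quantities $A_0$, $X_\pm$, $N_\pm$ and $N'_\pm$
are $O(1/E_\gamma)$, since every fermion denominator is either $2p\cdot k$ for
an external $p$ or bounded away from zero. Across the window, $A_{\rm an}$,
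$A_0$, $X_\pm$, $\kappa_\pm$ and the phase space vary by $O(\Gamma/M)$ of their
generic size. The only rapidly varying factor in the brackets of
eq.~(\ref{main}) is
\begin{equation}
\frac D{D'}=\frac{t+i}{t+\tau+i},\qquad
\tau=\frac{\kappa}{M\Gamma}=\frac{2\bar\omega}{\Gamma},\qquad
\bar\omega=\frac\kappa{2M}.
\end{equation}
Both this ratio and its derivative with respect to $\ln\tau$ are bounded by
constants depending only on $T$. Hence $\tau$ can be frozen at its on-shell
value. By eq.~(\ref{N}), $D_+D_-N$ is $O(\Gamma/M)$ times $1/E_\gamma$. It
follows that
\begin{equation}
d\,\delta\sigma={\cal A}\,{\rm Br}_+{\rm Br}_-\left[d\,\delta\sigma_{WW\gamma}
+\frac{d\Phi_3}{s}\,{\rm Re}\,\overline{\sum}A_{\rm an}^*(\eta_+X_++\eta_-X_-)\right]
+O(\Gamma/M),
\label{improved}
\end{equation}
where all amplitudes are on shell and
\begin{equation}
{\cal A}=\int dw,\qquad
\eta_\pm=\frac1{\cal A}\int dw\,\frac{D_\pm}{D'_\pm},\qquad
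dw=\frac{w\,dt_+dt_-}{\pi^2(1+t_+^2)(1+t_-^2)}.
\end{equation}
The error is relative to the generic size of the terms retained, and it is
uniform down to $E_\gamma\to0$. At this accuracy the real approximation misses
only the acceptance ${\cal A}$ and the terms in $\eta_\pm$.

For a product of windows $t_1<t<t_2$, partial fractions give
\begin{equation}
\eta=\frac{\big[\ln(t-i)-\ln(t+\tau+i)\big]_{t_1}^{t_2}}
{(\tau+2i)\,\big[\arctan t\big]_{t_1}^{t_2}}.
\label{window}
\end{equation}
As the window opens, $\eta$ tends to $\eta_0=i\Gamma/(\bar\omega+i\Gamma)$.
This is the kind of profile known from soft-photon studies~\cite{dkos,cks}.

\paragraph{The limit on cuts.}
For every real $t$,
\begin{equation}
\frac D{D'}=1+\frac{i\tau}2-\frac{i\tau}2\,\frac{t+\tau-i}{t+\tau+i}.
\end{equation}
The last fraction has modulus one. Thus $D/D'$ lies on the circle with centre
$1+i\tau/2$ and radius $\tau/2$. An average with any positive measure lies in
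the disc bounded by this circle, and the disc does not contain the origin.
Therefore, for every cut on the invariant masses,
\begin{equation}
|\eta|\ \ge\ \eta_{\min}=\sqrt{1+\frac{\tau^2}4}-\frac\tau2
=\frac{\Gamma}{\bar\omega+\sqrt{\bar\omega^2+\Gamma^2}}\ >\ \frac{|\eta_0|}2 .
\label{bound}
\end{equation}
The bound is sharp. At $t=\eta_{\min}$ one has $t+\tau=1/t$, and so
$|D/D'|=\eta_{\min}$. A window shrinking to this point approaches equality.
Only positivity has been used, so the bound also holds when a rapidly varying
phase-space factor is included in the measure.

Evaluating these formulae for $M=80.4$~GeV, $\Gamma=2.1$~GeV and the
75--85~GeV window of ref.~\cite{po} gives
\begin{center}
\begin{tabular}{cccc}
\hline
$\bar\omega$ (GeV) & $\eta_0$ & $\eta$ in the window & $\eta_{\min}$\\
\hline
5  & $0.150+0.357i$ & $-0.030+0.351i$ & $0.202$\\
10 & $0.042+0.201i$ & $-0.022+0.115i$ & $0.104$\\
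20 & $0.011+0.104i$ & $-0.006+0.054i$ & $0.052$\\
\hline
\end{tabular}
\end{center}
At 10 and 20~GeV that window is already close to the best possible one.

Cuts on the fermion directions cannot eliminate the decay-stage kernel either.
Let $dw'$ be a positive measure containing an arbitrary selection, the
Breit--Wigner factors and any one $|f_\nu|^2$ of the other pair. Apart from
prefactors that are constant to $O(\Gamma/M)$, two entries of the kernel are
those displayed in eq.~(\ref{moments}), which become
\[
I_C=\int dw'\,\frac D{D'}\,qC^2,\qquad I_S=\int dw'\,\frac D{D'}\,qS^2 .
\]
This remains true for a selection that depends on $\phi$, since the phases
cancel in these two entries. Now $Q_1C^2+Q_2S^2=q$, and $q^2dw'$ is again
positive. The same argument then gives
\begin{equation}
|Q_1I_C+Q_2I_S|\ \ge\ \eta_{\min}\int dw'\,q^2 .
\label{general}
\end{equation}
The kernel can vanish only if all the selected events lie exactly on the
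radiation zero $x_0=Q_1/Q$.

\paragraph{A weight that restores the real approximation.}
The obstruction disappears if negative weights are allowed. Let
$c_0=1-2x_0=-Y/Q$, and weight each pair by
\begin{equation}
h(\theta)=1+3c_0\cos\theta+5P_2(c_0)P_2(\cos\theta).
\label{weight}
\end{equation}
By the orthogonality of the Legendre polynomials, $\langle hp\rangle=p(x_0)$
for every polynomial $p(x)$ of degree at most two. The functions $qC^2$ and
$qS^2$ are such polynomials, and both vanish at $x_0$. By eq.~(\ref{moments}),
the terms $X_\pm$ drop out identically, for every $s_\pm$, $E_\gamma$ and
$\Gamma$.

The $|f_\nu|^2$ are also quadratic in $x$. The remaining doubly resonant terms
are therefore those of $WW\gamma$ production, with the spin states
$\nu=-1,0,1$ of each $W$ weighted by
\begin{equation}
3(1-x_0)^2,\qquad 6x_0(1-x_0),\qquad 3x_0^2 .
\label{spin}
\end{equation}
The two cases needed for $u\bar d\mu^-\bar\nu_\mu\gamma$ are
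\begin{align*}
u\bar d:&\quad h=1-\cos\theta-\tfrac53P_2(\cos\theta),
&&\text{spin weights }(\tfrac13,\tfrac43,\tfrac43),\\
\mu^-\bar\nu_\mu:&\quad h=1-3\cos\theta+5P_2(\cos\theta),
&&\text{spin weights }(0,0,3).
\end{align*}
Since $h$ is bounded, the estimate of the singly resonant diagrams is
unchanged. The weighted shift of the complete calculation thus equals
${\cal A}\,{\rm Br}_+{\rm Br}_-$ times this polarized real approximation, up
to $O(\Gamma/M)$ uniformly in $E_\gamma$.

The spin weights~(\ref{spin}) are forced. The functions $qC^2$ and $qS^2$ span
all the quadratics that vanish at $x_0$. Any weight depending on $x$ alone
that removes the kernel must therefore act on quadratics as a multiple of
evaluation at $x_0$. In particular, none reproduces the unpolarized sum. Using
$h$ requires the fermion to be distinguished from the antifermion.

\paragraph{An explicit case.}
It remains to show that both the real and the imaginary part of $\eta$ enter
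observable distributions. Take $\sqrt s-2M$, $E_\gamma$ and the mass window to
be of order $\Gamma$, and absorb the phase-space factor into $dw$. Relative
corrections to what follows are of the order of the $W$ velocity,
$\sqrt{\Gamma/M}$.

Let $c=\cos\vartheta$ be the cosine of the angle between the photon and the
electron. With the photon along $z$, the beam direction, the left-handed
electron current and the photon polarization are
\[
b=(\sin\vartheta,0,c),\qquad j=\frac{(c,-i,-\sin\vartheta)}{\sqrt2},\qquad
\varepsilon=\frac{(1,-i\lambda,0)}{\sqrt2}.
\]
Only neutrino exchange survives at threshold. Its numerator
$\sigma^i(\vec\sigma\cdot b)\sigma^l$, taken between the beam spinors, gives
the Born tensor $B^{il}=b^ij^l+j^ib^l$, up to a real factor. Only the beams
radiate in the production stage, so that
\[
A_0=-\frac{2\,b\cdot\varepsilon}{E_\gamma\sin^2\vartheta}\,B .
\]
Equation~(\ref{K}) reduces to
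\begin{equation}
X_+^{il}=\frac1{4E_\gamma}\left[(Q-3\lambda Y)\,z^i(\varepsilon\cdot B)^l
+(Q+3\lambda Y)\,\varepsilon^i(z\cdot B)^l\right].
\end{equation}
The tensor $X_-$ is its transpose, with the charges of the other pair.

Only electric components of the field strengths contribute to
eq.~(\ref{lag}) in this limit. In ${\cal L}_c$ the virtual photon has energy
$2M$ and the two photons can be assigned in two ways. In ${\cal L}_n$ the $Z$
and $W$ energies combine to $3M$, and the charged basis supplies a factor
$i/c_w$. With $T_\pm^{il}=\varepsilon^ij^l\pm j^i\varepsilon^l$, one obtains
\begin{equation}
A_{\rm an}\propto\frac{e^3E_\gamma}{16\Lambda^2M}\left(a_cT_+\pm i\,r\,a_nT_-\right),
\qquad r=\frac{3(1-2s_w^2)}{2s_w(3-4s_w^2)}\simeq0.8 .
\end{equation}
The sign in front of $a_n$ depends on conventions~\cite{ddrw}.

The contractions required are
\begin{gather*}
\sum_\lambda T_+^*\!:\!A_0=-\frac4{E_\gamma},\qquad T_-^*\!:\!A_0=0,\\
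(z\cdot T_\pm^*)\cdot(\varepsilon\cdot B)=\mp\tfrac12c\,(1-c^2),\qquad
(\varepsilon\cdot T_\pm^*)\cdot(z\cdot B)=c\pm\tfrac12\left[c^3+\lambda P_2(c)\right].
\end{gather*}
The last two give
\[
4E_\gamma\sum_\lambda T_\pm^*\!:\!X_+=Qc\,[2\pm(2c^2-1)]\pm3YP_2(c).
\]
After adding the $W^-$ term, the part of the photon angular distribution that
is linear in the couplings is proportional to
\begin{multline}
a_c\left\{1-\frac1{16}{\rm Re}\left[c(1+2c^2)(\eta_+-\eta_-)
+3P_2(c)(Y_+\eta_++Y_-\eta_-)\right]\right\}\\
\pm\frac{r\,a_n}{16}\,{\rm Im}\left[c(3-2c^2)(\eta_++\eta_-)
-3P_2(c)(Y_+\eta_+-Y_-\eta_-)\right].
\label{threshold}
\end{multline}
Here $Y=\frac13$ for quarks and $Y=-1$ for leptons. The real approximation
keeps only the isotropic term $a_c$.

In every channel $Y_++Y_-\ne0$. The $a_c$ correction therefore vanishes at all
angles only if ${\rm Re}\,\eta_+={\rm Re}\,\eta_-=0$. The $a_n$ term vanishes
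only if ${\rm Im}(\eta_++\eta_-)=0$. But the mean of $\eta_+$ and $\eta_-$
lies in the disc of eq.~(\ref{bound}), so no mass cut removes both.

Moreover, ${\rm Im}(D/D')=\tau/[(t+\tau)^2+1]$ is strictly positive. For any
mass cut there is thus a photon forward--backward asymmetry linear in the
$CP$-odd coupling $a_n$, which the real approximation lacks at this order.
That a width can supply the phase for a $CP$ asymmetry is well
known~\cite{abes}. Here the phase is of order $\Gamma/E_\gamma$, instead of
$\Gamma/M$.

Finally, eq.~(\ref{main}) holds at each collision energy, so it can be folded
with collinear structure functions to include leading initial-state radiation.

\section{Conclusions}

The numerical comparison of ref.~\cite{po} has been replaced by an identity
and a bound, valid for all photonic QAGC in the CC11 channels. The complete
tree-level shift of the $4f+\gamma$ cross section is the three-body
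expression~(\ref{main}). Its doubly resonant part differs from off-shell
$WW\gamma$ production only through the rational kernel~(\ref{K}). Keeping this
kernel makes the real approximation accurate to $O(\Gamma/M)$ at every photon
energy. No invariant-mass cut reduces the associated overlap by as much as a
factor of two, and no selection of non-zero measure removes the kernel. The
signed weight~(\ref{weight}) removes it exactly.

These results are at tree level and concern $\sigma-\sigma_{\rm SM}$. The
three-body formula is integrated over the decay angles, and its singly
resonant term is given as a finite reduction to eq.~(\ref{masters}). The SM
normalization and detector cuts on individual fermions still call for an event
generator. For this reason, no attempt has been made to reproduce the ten per
cent figure of ref.~\cite{po}.

\end{document}
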